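\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Fourier weight of small halfspaces]{\bf Sharp lower bounds for the Fourier weight and noise stability of small halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the least possible first-level weight of a halfspace of small measure $\mu$. Over all product measures it equals $(1+o(1))\mu^2\log(1/\mu)$, and on the discrete cube it equals $\mu^2(\log_2(1/\mu)+O(1))$. We also obtain asymptotically sharp bounds for higher Fourier levels, biased measures and noise stability.
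\end{abstract}

\maketitle

\section{Introduction}

A function of independent random variables is often studied through its best approximation by a sum of functions of one variable. In statistics this is the H\'ajek projection, see Ch.~11 in~\cite{vdV}. On the discrete cube it is the first level of the Fourier expansion, see~\cite{OD}. For the indicator of a halfspace this projection is expected to be large, and one would like to know how large it has to be.

Let $X_1,\dots,X_n$ be independent real random variables and let $\theta\in\R$. Put
\begin{equation}\label{halfspace}
S=X_1+\dots+X_n,\qquad A=\{S\ge\theta\},\qquad f=\mathbf 1_A,\qquad \mu=\Pb(A)>0 .
\end{equation}
We call both $A$ and $f$ a halfspace, and we allow the inequality in~\eqref{halfspace} to be strict. The \emph{first-level weight} and the \emph{noise stability} of $f$ are
$$
W^1[f]=\sum_{j=1}^n\Var\big(\E[f\mid X_j]\big),\qquad \Stab_\rho[f]=\E f(X)f(X').
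$$
Here $X'$ is obtained from $X=(X_1,\dots,X_n)$ by keeping each coordinate with probability $\rho$ and resampling it otherwise. If $X_j=w_jx_j$ with $x$ uniform on $\{-1,1\}^n$, then $W^1[f]$ is the case $k=1$ of $W^k[f]=\sum_{|I|=k}\widehat f(I)^2$.

Most known results concern the uniform measure on the cube. Gotsman and Linial~\cite{GL} proved that $2f-1$ has weight at least $1/2$ on levels zero and one. Benjamini, Kalai and Schramm~\cite{BKS} conjectured that the optimal constant is $2/\pi$; see~\cite{DDS} and~\cite{FW} for progress. These bounds say nothing about $W^1[f]$ when $\mu$ is small. In that range every set satisfies the level-one inequality $W^1[f]\le2\mu^2\log(1/\mu)$, see Ch.~5 in~\cite{OD}, and halfspaces with sufficiently small influences nearly attain it~\cite{MORS}. Keller and Klein~\cite{KK} proved that every halfspace on the cube with $\mu\le1/2$ satisfies
\begin{equation}\label{KK}
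W^1[f]\ge c\,\mu^2\log(1/\mu)
\end{equation}
with an unspecified absolute constant $c>0$. They extended this to $W^k[f]$ for halfspaces with small influences, and showed that halfspaces are noise resistant in a sense adapted to their bias.

Less is known for other product measures. The first-level weight of halfspaces with small coefficients under a biased measure is estimated in~\cite{BDSV}. Peres's bound $\mu-\Stab_\rho[f]=O(\sqrt{1-\rho})$ from~\cite{Peres} holds in all product spaces~\cite{BOW}, but for fixed $\rho$ it is empty once $\mu$ is small.

This leaves three questions, which to our knowledge have not been answered. What is the asymptotically best constant in~\eqref{KK}, and which halfspaces attain it? Is the assumption on the influences needed at higher levels? Does~\eqref{KK} hold for arbitrary independent summands? We answer all three. For every product measure, without moment assumptions,
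$$
W^1[f]\ge\mu^2\Big(\log\frac1\mu-\log\log\frac1\mu-O(1)\Big)\qquad\text{as }\mu\to0,
$$
and the leading constant $1$ is optimal. Moreover,~\eqref{KK} holds for every product measure and all $\mu\le1/2$ (Theorem~\ref{th_main}). For every halfspace on the uniform cube,
\begin{gather*}
W^1[f]\ge\mu^2\Big(\log_2\frac1\mu-16\Big),\qquad
W^k[f]\ge\frac{\mu^2}{k!}\Big(\log_2\frac1\mu-C_k\Big)_+^k,\\
\Stab_\rho[f]\ge c(\rho)\,\mu^{2-\log_2(1+\rho)} .
\end{gather*}
Subcubes show that only the constants $16$, $C_k$ and $c(\rho)$ can be improved. We also find the optimal constant for each biased measure, and the optimal exponent of noise stability over all product measures.

Our main tool compares the underlying measure with the product of its marginals conditioned on $A$. Lower bounds by a change of measure go back to Cram\'er, and the approximation of a conditioned measure by a product measure is the theme of~\cite{Cs}. For related lower bounds on the measure of halfspaces in the cube see~\cite{DFM} and~\cite{MS}. In place of the normal approximation which usually completes a change of measure, we use an inequality of Feige~\cite{Feige}. This makes the estimate uniform in the distribution of the summands.

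\begin{remark}
The conjecture of~\cite{BKS} is not settled here: our bounds are sharp as $\mu\to0$, not at $\mu=1/2$. We also do not know whether the term $\log\log(1/\mu)$ is needed for general product measures.
\end{remark}

\subsection{Notations}
Logarithms without a subscript are natural, and $L:=\log(1/\mu)$. We write $P_j$ for the law of $X_j$, $P$ for the product of the $P_j$, and $\nu:=P(\,\cdot\mid A)$. The $j$-th marginal $\nu_j$ of $\nu$ has the density
$$
r_j(x):=\mu^{-1}\Pb(S-X_j+x\ge\theta)
$$
with respect to $P_j$. This is a nondecreasing function of $x$, and we abbreviate $r_j(X_j)$ to $r_j$. Thus
$$
W^1[f]=\mu^2K,\qquad K:=\sum_{j=1}^n\E(r_j-1)^2 .
$$
For a probability measure $Q_j$ with density $g$ with respect to $P_j$, the R\'enyi divergence of order $\alpha>1$ is $D_\alpha(Q_j\|P_j):=(\alpha-1)^{-1}\log\E g^\alpha$. It is nondecreasing in $\alpha$, and its limit as $\alpha\downarrow1$ is the relative entropy $D_1$. Constants $c$ and $C$ depend only on the indicated parameters.

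\section{Results}

It suffices to treat summands with finitely many values, and we assume this from now on. Indeed, round each $X_j$ upwards to the grid $2^{-N}\mathbb Z$ and clip it to $[-N,N]$; if the inequality in~\eqref{halfspace} is strict, round downwards. The resulting halfspaces converge to $f$ almost surely as $N\to\infty$, and $\mu$, $W^1$ and $\Stab_\rho$ are continuous in $L^2$. For finitely many values a strict inequality may be replaced by a non-strict one. In particular $1-f$ is again a halfspace with the same first-level weight. So the restriction $\mu\le1/2$ in~\eqref{all_mu} below can be removed by writing $\min(\mu,1-\mu)$ for $\mu$, and all our bounds pass to the limit.

Feige's inequality~\cite[Theorem~1]{Feige} states that independent nonnegative random variables $Y_j$ with $\E Y_j\le M$, where $M>0$, satisfy
\begin{equation}\label{feige}
\Pb\Big(\sum_jY_j<\sum_j\E Y_j+M\Big)\ge\frac1{13}.
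\end{equation}
It yields the following converse to Chernoff's bound.

\begin{theorem}\label{th_renyi}
Let $Q=Q_1\otimes\dots\otimes Q_n$ be a probability measure with $Q_j\ll P_j$ and $\E_QS\ge\theta$. Assume that $r_j\le R$ on the support of $Q_j$ for every $j$. Then for all $\alpha>1$
$$
\sum_{j=1}^nD_\alpha(Q_j\|P_j)\ge L-\log R-\frac{\alpha}{\alpha-1}\log13 .
$$
\end{theorem}

The condition $\E_QS\ge\theta$ holds whenever the $Q_j$ are the marginals of a probability measure concentrated on $A$.

\begin{proof}
Let $b_j$ be the largest point in the support of $Q_j$. Under $Q$ the variables $Y_j:=b_j-X_j$ are independent and nonnegative. Choose $k$ for which $\E_QY_k$ is largest, and denote this value by $M$. Then
$$
\sum_{j\ne k}Y_j\le\sum_{j\ne k}\E_QY_j+M
$$
with $Q$-probability at least $1/13$. This follows from~\eqref{feige} if $M>0$, and is trivial if $M=0$. On this event
$$
\sum_{j\ne k}X_j+b_k\ge\sum_{j\ne k}\E_QX_j-M+b_k=\E_QS\ge\theta .
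$$
Hence $B:=\{S-X_k+b_k\ge\theta\}$ satisfies $Q(B)\ge1/13$, while $P(B)=\mu\,r_k(b_k)\le R\mu$. By H\"older's inequality and independence,
$$
\frac1{13}\le\E\Big[\frac{dQ}{dP}\,\mathbf 1_B\Big]
\le\Big(R\mu\,\exp\sum_{j=1}^nD_\alpha(Q_j\|P_j)\Big)^{(\alpha-1)/\alpha}.
$$
It remains to take logarithms.
\end{proof}

For general summands the densities $r_j$ may be as large as $1/\mu$. Their large values, however, contribute to $K$, and this contribution pays for removing them.

\begin{theorem}\label{th_main}
For all independent summands and every halfspace $f$,
\begin{equation}\label{main}
W^1[f]\ge\mu^2\big(L-\log(2L+3)-2\log13\big).
\end{equation}
Moreover, there is an absolute constant $c>0$ such that
\begin{equation}\label{all_mu}
W^1[f]\ge c\,\mu^2L\qquad\text{whenever }\mu\le1/2 .
\end{equation}
\end{theorem}

To see that the leading term is optimal, let $X_j=-1$ with probability $p$ and $X_j=0$ otherwise, and take $\theta=0$. Then $\mu=(1-p)^n$ and
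\begin{equation}\label{example}
K=\frac{np}{1-p},\qquad \Stab_\rho[f]=\mu^2\Big(1+\frac{\rho p}{1-p}\Big)^n .
\end{equation}
If $\mu$ is fixed and $n\to\infty$, then $K\to L$ and $\Stab_\rho[f]\to\mu^{2-\rho}$. So for every $\mu$ the infimum of $W^1[f]$ is at most $\mu^2L$.

\begin{proof}[Proof of Theorem~\ref{th_main}]
The first two steps prove~\eqref{main}. The third treats the values of $\mu$ for which~\eqref{main} is too weak to give~\eqref{all_mu}.

\smallskip
\noindent{\it First step.} Put $R:=2L+3$, $E_j:=\{r_j>R\}$ and $\pi_j:=\Pb(E_j)$. Since $\E r_j=1$, we have $\pi_j\le1/R$. Write $K=K_0+K_1$, where
$$
K_0:=\sum_j\E\big[(r_j-1)^2\mathbf 1_{E_j^c}\big],\qquad
K_1:=\sum_j\E\big[(r_j-1)^2\mathbf 1_{E_j}\big],
$$
and let $\lambda:=\nu(\bigcup_jE_j)$. The function $r/(r-1)^2$ decreases for $r>1$. Therefore
\begin{equation}\label{lambda}
\lambda\le\sum_j\E[r_j\mathbf 1_{E_j}]\le\frac{RK_1}{(R-1)^2},\qquad
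\sum_j\frac{\pi_j}{1-\pi_j}\le\frac{RK_1}{(R-1)^3}.
\end{equation}
If $\lambda=1$, then $K_1\ge(R-1)^2/R>L$ and~\eqref{main} holds. Assume that $\lambda<1$. Let $Q_j$ be the marginals of $\nu(\,\cdot\mid\bigcap_iE_i^c)$, and let $g_j$ be their densities with respect to $P_j$.

The function $g_j$ vanishes on $E_j$. On $E_j^c$ we have $(1-\lambda)g_j=u_j$ and $r_j=u_j+v_j$, where
\begin{align*}
u_j(x)&:=\mu^{-1}\Pb\Big(\{S-X_j+x\ge\theta\}\cap\bigcap_{i\ne j}E_i^c\Big),\\
v_j(x)&:=\mu^{-1}\Pb\Big(\{S-X_j+x\ge\theta\}\cap\bigcup_{i\ne j}E_i\Big).
\end{align*}
Both functions are nondecreasing, so their covariance under any law of $x$ is nonnegative. Let a prime indicate conditioning on $E_j^c$. Then
$$
\Var'u_j\le\Var'r_j\le\E'(r_j-1)^2 .
$$
Since $\E'g_j=1/(1-\pi_j)$, it follows that
$$
\E g_j^2=(1-\pi_j)\Var'g_j+\frac1{1-\pi_j}
\le\frac{\E[(r_j-1)^2\mathbf 1_{E_j^c}]}{(1-\lambda)^2}+1+\frac{\pi_j}{1-\pi_j}.
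$$
Using $D_2(Q_j\|P_j)\le\E g_j^2-1$ and~\eqref{lambda}, we get
\begin{equation}\label{D2}
\sum_jD_2(Q_j\|P_j)\le\frac{K_0}{(1-\lambda)^2}+\frac{RK_1}{(R-1)^3}.
\end{equation}

\smallskip
\noindent{\it Second step.} By Theorem~\ref{th_renyi}, the left hand side of~\eqref{D2} is at least $L-\log(169R)$. Hence $K_0\ge(1-\lambda)^2y_+$, where
$$
y:=L-\log(169R)-\frac{RK_1}{(R-1)^3}\le L .
$$
In particular $K_0\ge y-2\lambda L$. Now~\eqref{lambda} and $2L=R-3$ give
\begin{align*}
K&\ge L-\log(169R)+K_1\Big(1-\frac{R}{(R-1)^3}-\frac{R(R-3)}{(R-1)^2}\Big)\\
&=L-\log(169R)+K_1\Big(1-\frac{R(R-2)^2}{(R-1)^3}\Big).
\end{align*}
The last bracket is nonnegative, because $R(R-2)\le(R-1)^2$. This proves~\eqref{main}.

\smallskip
\noindent{\it Third step.} For $L\ge20$, inequality~\eqref{main} gives $K\ge L/2$. To obtain~\eqref{all_mu} it is therefore enough to show that
\begin{equation}\label{crude}
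K\ge\mu^3/2400\qquad\text{for }\mu\le1/2 .
\end{equation}
We may assume that $4K\le\mu/8$. Let $a_j$ and $b_j$ be the smallest and the largest value of $X_j$ at which $|r_j-1|\le1/2$. Such values exist, since $\Pb(|r_j-1|>1/2)\le4K<1$. Let $Z_j$ be $X_j$ clipped to $[a_j,b_j]$, and put
$$
Z:=\sum_jZ_j,\qquad\sigma^2:=\Var Z,\qquad f':=\mathbf 1_{\{Z\ge\theta\}},\qquad\eta:=3\mu/8 .
$$
By Chebyshev's inequality, $Z_j=X_j$ for all $j$ outside an event of probability at most $4K$. Thus $\mu':=\E f'$ lies in $[\eta,1-\eta]$, and so $\sigma>0$. For the same reason, if $z\in\{a_j,b_j\}$, then
$$
\eta=\frac\mu2-\frac\mu8\le\Pb(Z-Z_j+z\ge\theta)\le\frac{3\mu}2+\frac\mu8\le1-\eta .
$$
Chebyshev's inequality now forces $|\E(Z-Z_j)+z-\theta|\le\sigma/\sqrt\eta$ for both choices of $z$. Hence $b_j-a_j\le2\sigma/\sqrt\eta$, and
$$
\E(Z-\E Z)^4\le3\sigma^4+\sigma^2\max_j(b_j-a_j)^2\le5\sigma^4/\eta .
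$$
By H\"older's inequality $\E|Z-\E Z|\ge\sigma\sqrt{\eta/5}$. Consequently
\begin{align*}
\Cov(Z,f')&=(1-\mu')\E(Z-\theta)_++\mu'\E(\theta-Z)_+\\
&\ge\eta\E|Z-\theta|\ge\frac\eta2\E|Z-\E Z|\ge\frac{\sigma\eta^{3/2}}{2\sqrt5}.
\end{align*}
On the other hand, the Cauchy--Schwarz inequality gives
$$
\Cov(Z,f)=\sum_j\Cov(Z_j,\mu r_j)\le\sigma\mu\sqrt K,\qquad\Cov(Z,f'-f)\le\sigma\sqrt{4K}.
$$
So $\Cov(Z,f')\le\frac52\sigma\sqrt K$. Comparing the two estimates we find $K\ge\eta^3/125$, which implies~\eqref{crude}.
\end{proof}

The example~\eqref{example} also has the optimal exponent of noise stability.

\begin{theorem}\label{th_stab}
For all independent summands, every halfspace $f$ and every $\rho\in[0,1]$,
$$
\Stab_\rho[f]\ge\frac{\mu^{2-\rho}}{e\,(1+L)} .
$$
\end{theorem}

\begin{proof}
For $J\subset\{1,\dots,n\}$ let $H(J):=D_1(\nu_J\|P_J)$, where $\nu_J$ and $P_J$ are the marginals on the coordinates in $J$. We claim that
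\begin{equation}\label{two_blocks}
H(J)+H(J^c)\ge L-1-\log(1+L).
\end{equation}
Represent $\sum_{j\in J}X_j$ and $\sum_{j\notin J}X_j$ as nonincreasing functions of independent uniform variables $U,V\in[0,1]$. Then $A$ becomes a decreasing subset of the unit square, and $\nu$ becomes the uniform distribution on it. Put $g(u):=\Pb(A\mid U=u)$ and $h(v):=\Pb(A\mid V=v)$. For $(u,v)\in A$ we have $h(v)\ge u$. Therefore
$$
H(J)+H(J^c)=\E_\nu\log\frac{g(U)h(V)}{\mu^2}\ge L+\E_\nu\log\frac{g(U)U}{\mu}.
$$
Under $\nu$ the nonnegative variable $Y:=\log(1/U)$ has the density $g(e^{-y})e^{-y}/\mu$. So the last expectation is minus the differential entropy of $Y$. The exponential law has maximal entropy for a given mean, hence this entropy is at most $1+\log\E_\nu Y$. Finally, $\nu(Y>y)\le\min(1,e^{-y}/\mu)$ gives $\E_\nu Y\le1+L$, and~\eqref{two_blocks} follows.

Now let $J$ contain each index independently with probability $\rho$. We use Shearer's inequality for relative entropy, whose proof we recall. Let $\delta_j$ be the mean relative entropy, with respect to $P_j$, of the conditional law of $X_j$ under $\nu$ given $X_1,\dots,X_{j-1}$. The chain rule gives $\sum_j\delta_j=L$. Together with convexity it also gives $H(J^c)\le\sum_{j\notin J}\delta_j$. Thus $\E_JH(J^c)\le(1-\rho)L$, and~\eqref{two_blocks} yields
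$$
\E_JH(J)\ge\rho L-1-\log(1+L).
$$
By Jensen's inequality,
$$
\Stab_\rho[f]=\mu^2\,\E_J\E_\nu\frac{d\nu_J}{dP_J}\ge\mu^2\exp\big(\E_JH(J)\big),
$$
and the theorem follows.
\end{proof}

\section{Applications of Theorem~\ref{th_renyi}}

We now take summands with two values, each of probability at least $p$; constant summands may be deleted. Then $r_j\le1/p$, and no truncation is needed. Theorem~\ref{th_renyi} with $Q_j=\nu_j$ gives
\begin{equation}\label{two_valued}
\sum_{j=1}^nD_\alpha(\nu_j\|P_j)\ge L-\log\frac1p-\frac\alpha{\alpha-1}\log13,\qquad\alpha>1 .
\end{equation}
Each application below rests on a comparison of $D_\alpha$ with another function of one variable, for $\alpha$ close to $1$.

On the uniform cube we change signs so that all weights $w_j$ are positive, and we put
$$
\Lambda:=\log_2(1/\mu),\qquad m_j:=\widehat f(\{j\})/\mu=\E_\nu x_j\in[0,1].
$$
Then $\nu_j$ has the density $1+m_jx_j$, and $K=\sum_jm_j^2$. A subcube of codimension $d$ is a halfspace with
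\begin{equation}\label{subcube}
\Lambda=d,\qquad W^k[f]=\mu^2\binom dk,\qquad\Stab_\rho[f]=\mu^{2-\log_2(1+\rho)} .
\end{equation}

\subsection{The First Level on the Discrete Cube}

\begin{theorem}\label{th_cube}
Every halfspace on the uniform cube satisfies
$$
W^1[f]\ge\mu^2(\Lambda-16).
$$
For every dyadic rational $\mu\in(0,1)$ there is a halfspace of measure $\mu$ with $W^1[f]\le\mu^2(\Lambda+1)$.
\end{theorem}

\begin{proof}
We first check that
\begin{equation}\label{series}
\frac{(1+m)^{4/3}+(1-m)^{4/3}}2\le2^{m^2/3},\qquad0\le m\le1 .
\end{equation}
Put $u=m^2$. The two sides equal $\sum_{k\ge0}a_ku^k$ and $\sum_{k\ge0}b_ku^k$, where
$$
a_k=\binom{4/3}{2k},\qquad b_k=\frac1{k!}\Big(\frac{\log2}3\Big)^k .
$$
We have $a_0=b_0$ and
$$
a_1=\tfrac29<0.23<b_1,\qquad a_2=\tfrac5{243}<0.026<b_2,\qquad a_3>0.006>b_3 .
$$
For $k\ge3$,
$$
\frac{a_{k+1}}{a_k}=\frac{(2k-4/3)(2k-1/3)}{(2k+1)(2k+2)}>0.4>\frac{b_{k+1}}{b_k}.
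$$
So $b_k-a_k$ is nonnegative for $k\le2$ and negative for $k\ge3$. Since~\eqref{series} is an equality at $u=1$, we obtain
$$
\sum_k(b_k-a_k)u^k\ge u^2\sum_k(b_k-a_k)=0,
$$
which proves~\eqref{series}.

Inequality~\eqref{series} means that $D_{4/3}(\nu_j\|P_j)\le m_j^2\log2$. Substituting this into~\eqref{two_valued} with $p=1/2$, we get $K\ge\Lambda-1-4\log_213>\Lambda-16$.

For the second assertion take an initial segment of measure $\mu$ in the lexicographic order. It is a halfspace with weights $2^{-j}$. It lies in a subcube of codimension $d=\lfloor\Lambda\rfloor$, in which it has density $t\in(1/2,1]$. The first $d$ coordinates contribute $d$ to $K$. By Parseval's identity the others contribute at most $t(1-t)/t^2\le1$.
\end{proof}

Together with the level-one inequality, this shows that the limit points of $W^1[f]/(\mu^2L)$ for halfspaces with $\mu\to0$ lie between $1/\log2$ and $2$. The lower end is attained by subcubes and the upper end by Hamming balls in high dimension.

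\subsection{Higher Levels}
The next bound needs no assumption on the influences. By~\eqref{subcube} it is sharp up to the value of $C_k$.

\begin{theorem}\label{th_levels}
For every $k\ge1$ there is a constant $C_k$ such that every halfspace on the uniform cube satisfies
$$
W^k[f]\ge\frac{\mu^2}{k!}\,(\Lambda-C_k)_+^k .
$$
\end{theorem}

\begin{proof}
Let $k\ge2$. By Theorem~\ref{th_cube} it suffices to show that $W^k[f]\ge\mu^2(K-C_k)^k/k!$ whenever $K\ge C_k$, for some $C_k\ge1$. Let $e_k$ be the $k$-th elementary symmetric polynomial in the variables $y_j:=m_jx_j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(\mu\E_\nu e_k)^2=\Big(\sum_{|I|=k}\widehat f(I)\prod_{j\in I}m_j\Big)^2\le W^k[f]\,\frac{K^k}{k!}.
\end{equation}
In terms of the power sums $s_i:=\sum_jy_j^i$ we have
$$
k!\,e_k=\sum_{\tau\in S_k}\sgn(\tau)\prod_{\gamma\text{ a cycle of }\tau}s_{|\gamma|}.
$$
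Write $\ell:=s_1$. Since $m_j\le1$, we have $|s_i|\le K$ for $i\ge2$. Every permutation other than the identity has at most $k-1$ cycles. Hence, for $K\ge1$,
\begin{equation}\label{newton}
k!\,e_k\ge\ell^k-k!\max(|\ell|,K)^{k-1}.
\end{equation}

Let $\ell_\pm$ be the positive and negative parts of $\ell$. The function $f$ is increasing and $\ell_-$ is decreasing, so they are negatively correlated by Harris's inequality~\cite{Harris}. Combining this with Khintchine's inequality, we get
$$
\E_\nu\ell_-^a\le\E|\ell|^a\le(aK)^{a/2},\qquad a\ge1 .
$$
Furthermore, $N:=(\E_\nu\ell_+^k)^{1/k}\ge\E_\nu\ell=K\ge1$. Take expectations in~\eqref{newton} and use $k/2\le k-1$. For a suitable $C_k\ge1$ and $K\ge C_k$ this yields
$$
k!\,\E_\nu e_k\ge N^k-C_kN^{k-1}\ge K^{k-1}(K-C_k).
$$
By~\eqref{CS} we conclude that
$$
k!\,W^k[f]\ge\mu^2K^{k-2}(K-C_k)^2\ge\mu^2(K-C_k)^k .\qedhere
$$
\end{proof}

\subsection{Biased Measures}
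Fix $p\in(0,1/2]$. For $q\in[0,1]$ let $d_\alpha(q)$ be the divergence $D_\alpha$ of the Bernoulli law with parameter $q$ from the Bernoulli law with parameter $p$. The following lemma reduces a comparison with $d_\alpha$ to a comparison with $d_1$.

\begin{lemma}\label{l_order}
Let $F$ be a Lipschitz function on $[0,1]$ with $F\ge d_1$. Assume that $F>d_1$ on $(0,1)\setminus\{p\}$ and that $\liminf_{q\to p}F(q)/d_1(q)>1$. Then $F\ge d_\alpha$ on $[0,1]$ for some $\alpha>1$.
\end{lemma}

\begin{proof}
For $1<\beta<2$ we have
$$
d_\beta(q)=d_1(0)-\frac\beta{\beta-1}\,q+O(q^\beta)\qquad\text{as }q\to0,
$$
and an analogous expansion holds as $q\to1$. Also $d_\beta(q)/d_1(q)\to\beta$ as $q\to p$. Choose $\beta$ below the lower limit in the assumption, and so close to $1$ that $\beta/(\beta-1)$ exceeds the Lipschitz constant of $F$. Then $F\ge d_\beta$ on an open neighbourhood of $\{0,p,1\}$ in $[0,1]$. By monotonicity, $F\ge d_\alpha$ there for all $\alpha\in(1,\beta]$. On the compact complement of this neighbourhood $F>d_1$, and $d_\alpha\to d_1$ uniformly as $\alpha\downarrow1$ by Dini's theorem.
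\end{proof}

\begin{theorem}\label{th_biased}
Let $x_1,\dots,x_n$ be independent Bernoulli variables with parameter $p\le1/2$. Every halfspace $\{\sum_jw_jx_j\ge\theta\}$ satisfies
$$
W^1[f]\ge\mu^2\big(c_pL-C(p)\big),\qquad c_p:=\frac{p}{(1-p)\log\frac1{1-p}} .
$$
\end{theorem}

In the example~\eqref{example} we have $K=c_pL$, so $c_p$ is optimal for every $p$. It varies from $1/\log2$ at $p=1/2$ to the constant $1$ of Theorem~\ref{th_main} as $p\to0$.

\begin{proof}
Put $\chi(q):=(q-p)^2/(p(1-p))$ and $q_j:=\nu(x_j=1)$, so that $K=\sum_j\chi(q_j)$. By Taylor's formula,
$$
\frac{d_1(q)}{\chi(q)}=p(1-p)\int_0^1\frac{(1-t)\,dt}{q_t(1-q_t)},\qquad q_t:=p+t(q-p).
$$
The right hand side is a strictly convex function of $q$. Its values at $q=0$ and $q=1$ are $\phi(1-p)$ and $\phi(p)$, where $\phi(z):=z\log(1/z)/(1-z)$ is increasing on $(0,1)$. Hence it is at most $\phi(1-p)=1/c_p$ on $[0,1]$, and strictly smaller on $(0,1)$. Lemma~\ref{l_order} applies to $F=\chi/c_p$, and~\eqref{two_valued} completes the proof.
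\end{proof}

\subsection{Noise Stability on the Discrete Cube}
Among small halfspaces, subcubes are the least stable up to a constant factor; compare~\eqref{subcube}.

\begin{theorem}\label{th_cube_stab}
For every $\rho\in(0,1)$ there is $c(\rho)>0$ such that every halfspace on the uniform cube satisfies
$$
\Stab_\rho[f]\ge c(\rho)\,\mu^{2-\log_2(1+\rho)} .
$$
\end{theorem}

\begin{proof}
Let $T_\rho$ be the noise operator, and let $g:=\prod_j(1+s_jx_j)$ with $s_j\in[0,1]$. Since $T_\rho$ is positive semidefinite,
$$
\langle f,T_\rho g\rangle^2\le\Stab_\rho[f]\,\langle g,T_\rho g\rangle=\Stab_\rho[f]\prod_j(1+\rho s_j^2).
$$
By Jensen's inequality,
$$
\langle f,T_\rho g\rangle=\mu\E_\nu\prod_j(1+\rho s_jx_j)\ge\mu\exp\sum_j\E_\nu\log(1+\rho s_jx_j).
$$
Optimizing over the $s_j$ we obtain
\begin{equation}\label{psi_bound}
\Stab_\rho[f]\ge\mu^2\exp\sum_j\psi_\rho(m_j),
\end{equation}
where
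$$
\psi_\rho(m):=\max_{0\le s\le1}\big\{(1+m)\log(1+\rho s)+(1-m)\log(1-\rho s)-\log(1+\rho s^2)\big\}.
$$
Up to an entropy term, this is the exponent which governs the noise stability of Hamming spheres, cf.~\cite{KS}. As a maximum of affine functions of $m$ with bounded slopes, $\psi_\rho$ is Lipschitz.

Fix $m\in(0,1)$ and let $\rho$ vary. The derivative in $s$ of the expression in braces has the sign of $m(1+\rho s^2)-(1+\rho)s$. So the maximum is attained at the unique $s=s(\rho)\in(0,1)$ with
$$
m=\frac{(1+\rho)s}{1+\rho s^2}.
$$
The right hand side is strictly increasing in both $s$ and $\rho$, so $s(\rho)$ is strictly decreasing. Differentiation gives
\begin{equation}\label{psi_derivative}
\frac{\partial}{\partial\rho}\psi_\rho(m)=\frac{2s(m-\rho s)}{1-\rho^2s^2}-\frac{s^2}{1+\rho s^2}=\frac{m\,s(\rho)}{1+\rho}.
\end{equation}
Hence $\psi_\rho(m)$ is a strictly concave function of $\lambda:=\log_2(1+\rho)\in[0,1]$. It vanishes at $\rho=0$. At $\rho=1$ we have $1\pm m=(1\pm s)^2/(1+s^2)$, and so
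$$
\psi_1(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)=d_1\Big(\frac{1+m}2\Big),
$$
where $d_1$ refers to $p=1/2$. Thus, for $0<\rho<1$,
$$
\psi_\rho(m)>\lambda\,d_1\Big(\frac{1+m}2\Big),\qquad0<m<1,
$$
and the non-strict inequality extends to $m\in\{0,1\}$ by continuity.

As $m\to0$ we have $s(\rho)\sim m/(1+\rho)$ uniformly in $\rho$, so~\eqref{psi_derivative} gives $\psi_\rho(m)\sim m^2\rho/(1+\rho)$. Also $d_1((1+m)/2)\sim m^2/2$. The ratio of the two sides of the last inequality therefore tends to $2(1-2^{-\lambda})/\lambda$, which exceeds $1$ for $0<\lambda<1$.

We have shown that Lemma~\ref{l_order} applies to $F(q):=\psi_\rho(|2q-1|)/\lambda$. By~\eqref{two_valued} it follows that $\sum_j\psi_\rho(m_j)\ge\lambda L-C(\rho)$. Substituting this into~\eqref{psi_bound} proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 90 (1999), 5--43.

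\bibitem{BDSV} H.~Bennett, A.~De, R.~A.~Servedio and E.-V.~Vlatakis-Gkaragkounis, Reconstructing weighted voting schemes from partial information about their power indices, arXiv:2007.09599.

\bibitem{BOW} E.~Blais, R.~O'Donnell and K.~Wimmer, Polynomial regression under arbitrary product distributions, \emph{Mach. Learn.} 80 (2010), 273--294.

\bibitem{Cs} I.~Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem{DDS} A.~De, I.~Diakonikolas and R.~A.~Servedio, A robust Khintchine inequality, and algorithms for computing optimal constants in Fourier analysis and high-dimensional geometry, \emph{SIAM J. Discrete Math.} 30 (2016), 1058--1094.

\bibitem{DFM} M.~E.~Dyer, Z.~F\"uredi and C.~McDiarmid, Volumes spanned by random points in the hypercube, \emph{Random Structures Algorithms} 3 (1992), 91--106.

\bibitem{FW} X.~Fang and T.~Wang, A two-regime Khintchine inequality and an improved bound on the degree-1 Fourier weight for linear threshold functions, arXiv:2608.27908.

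\bibitem{Feige} U.~Feige, On sums of independent random variables with unbounded variance and estimating the average degree in a graph, \emph{SIAM J. Comput.} 35 (2006), 964--984.

\bibitem{GL} C.~Gotsman and N.~Linial, Spectral properties of threshold functions, \emph{Combinatorica} 14 (1994), 35--50.

\bibitem{Harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{KK} N.~Keller and O.~Klein, Biased halfspaces, noise sensitivity, and local Chernoff inequalities, \emph{Discrete Anal.} (2019), arXiv:1710.07429.

\bibitem{KS} N.~Kirshner and A.~Samorodnitsky, A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres, \emph{IEEE Trans. Inform. Theory} 67 (2021), 3509--3541.

\bibitem{MORS} K.~Matulef, R.~O'Donnell, R.~Rubinfeld and R.~A.~Servedio, Testing halfspaces, \emph{SIAM J. Comput.} 39 (2010), 2004--2047.

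\bibitem{MS} S.~J.~Montgomery-Smith, The distribution of Rademacher sums, \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Peres} Y.~Peres, Noise stability of weighted majority, arXiv:math/0412377.

\bibitem{vdV} A.~W.~van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
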